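\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\overline{\mathfrak n}}
\newcommand{\Ab}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lm}{lm}

\begin{document}
\title[An $L^p$ Plancherel theorem]{An $L^p$ Plancherel theorem and a Poisson formula for arbitrary functions on Riemannian symmetric spaces of noncompact type}
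\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray and Sarkar carried the Roe--Strichartz theorem to a symmetric space $X=G/K$ of noncompact type by means of the Abel transform, which reduces tempered $K$-invariant problems to Euclidean ones. We establish such a reduction in $L^p$, without $K$-invariance and in every rank. For $1\le p<2$ the $L^p$ norm of a function is equivalent, up to a fixed number of derivatives, to the $L^p$ norm of its horocycle transform, and we describe the range. Dually, every bounded function with enough bounded derivatives is a superposition of horocyclic waves with bounded amplitude. The same holds for $L^q$, $q>2$, and for Hardy-type norms with regular parameter. We also determine which invariant differential equations are solvable in $L^q$, $2<q\le\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Strichartz \cite{Str}, following Roe, showed that a uniformly bounded two-sided sequence of iterated Laplacians on $\R^n$ consists of eigenfunctions. This is false on a Riemannian symmetric space $X=G/K$ of noncompact type. Ray and Sarkar \cite{RS} found a size condition which restores it.

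\begin{theorem}[Ray--Sarkar]\label{RSthm}
Let $\alpha\in\R$ and $1\le p\le\infty$. If $\Delta f_j=(\alpha^2+|\rho|^2)f_{j+1}$ and $\|f_j(\cdot\,a)\|_{L^p(K)}\le C\phi_0(a)$ for all $j\in\Z$ and $a\in\overline{A^+}$, then $\Delta f_0=-(\alpha^2+|\rho|^2)f_0$.
\end{theorem}

Two general questions lie behind this result. The first is how far a size condition on $X$ can be turned into a Euclidean one. The proof in \cite{RS} does this with Anker's isomorphism theorem for the Abel transform \cite{Ank}, which concerns $K$-invariant Schwartz functions. Without $K$-invariance, the transform in question is the horocycle transform
\[
\Ab f(k,H)=e^{\rho(H)}\int_N f(ke^Hn)\,dn,\qquad k\in K,\ H\in\fa .
\]
Its range is known for test functions \cite{H2}, for Schwartz functions \cite{Egu} and, after a normalization, for $L^2$ \cite{H2,BDM}. For $L^p$ there are existence theorems, inversion formulae and upper estimates of restriction or Hausdorff--Young type \cite{MRSS,RS2,BR}. We know of no earlier result which recovers the $L^p$ norm, $p\ne2$, from the $L^p$ norm of the transform.

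The second question is which functions of a given size are Poisson integrals of data of the same size. Furstenberg \cite{Fur} answered it for bounded harmonic functions. Many later theorems answer it for eigenfunctions whose eigenvalue is critical for the chosen size; see \cite{BOS,KRS,Kai}. For $L^\infty$, the eigenfunctions which defeat Strichartz's theorem are not all of this kind.

We answer both questions in every rank, up to a fixed loss of derivatives. Throughout, the factor $i$ is absorbed into the spectral parameter, so that
\[
e_{\lambda,k}(x)=e^{-(\lambda+\rho)(H(x^{-1}k))},\qquad
P_\lambda\psi=\int_K\psi(k)e_{\lambda,k}\,dk,\qquad \phi_\lambda=P_\lambda1,
\]
and the $L^2$ spectrum corresponds to $\lambda\in i\fa^*$. For a function $F$ on $K/M\times\fa$ we write $\widetilde F(\lambda,k)=\int_\fa F(k,H)e^{\lambda(H)}dH$. The remaining notation is in Section 2.

\begin{theorem}\label{A}
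There are an integer $m$ and a constant $C$, depending only on $X$, such that the following hold for $1\le p<2$ and $\gamma=2/p-1$.
\begin{enumerate}
\item[(i)] For every $f\in L^p(X)$,
\[
C^{-1}\|(1-\Delta)^{-m}f\|_p\le\|e^{\gamma\rho}\Ab f\|_{L^p(K\times\fa)}\le c(\gamma\rho)\|f\|_p .
\]
\item[(ii)] $\Ab$ is a bijection from $\{f:\Delta^jf\in L^p(X)\text{ for all }j\ge0\}$ onto the set of functions $F$ on $K/M\times\fa$ such that $\partial F\in L^2$ and $e^{\gamma\rho}\partial F\in L^p$ for every constant coefficient differential operator $\partial$ on $\fa$, and
\begin{equation}\label{sym}
P_{-w\lambda}\widetilde F(w\lambda,\cdot)=P_{-\lambda}\widetilde F(\lambda,\cdot)
\qquad(w\in W,\ \text{a.e. }\lambda\in i\fa^*).
\end{equation}
\end{enumerate}
\end{theorem}

The middle term in (i) is the $G$-invariant $L^p$ norm on the space of horocycles $G/MN$. The upper bound is elementary, and the substance of the theorem is the lower bound. It loses no weight at infinity and requires no smoothness in $k$, unlike the estimates which come from Schwartz space theorems.

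To state the dual result, allow the boundary data in the Poisson transform to depend on the horocycle:
\[
\cP_\eta\Psi(x)=\int_K\Psi\big(k,-H(x^{-1}k)\big)\,e_{\eta,k}(x)\,dk,\qquad \eta\in\overline{\fa^*_+}.
\]
Let $\Sigma_\eta$ be the set of positive indivisible roots orthogonal to $\eta$.

\begin{theorem}\label{B}
\begin{enumerate}
\item[(i)] Let $2<q\le\infty$ and $\eta=(1-2/q)\rho$. If $\Delta^jf\in L^q(X)$ for $0\le j\le m$, then $f=\cP_\eta\Psi$ a.e., where
\[
\|\Psi\|_{L^q(K/M\times\fa)}\le C\sum_{j\le m}\|\Delta^jf\|_q .
\]
Conversely, $\cP_\eta$ is bounded from $L^q(K/M\times\fa)$ to $L^q(X)$.
\item[(ii)] For $\eta\in\overline{\fa_+^*}$ there are $m_\eta$ and $C_\eta$ with the following property. If $1\le p\le\infty$ and $\|\Delta^jf(\cdot\,a)\|_{L^p(K)}\le\phi_\eta(a)$ for $a\in\overline{A^+}$ and $0\le j\le m_\eta$, then $f=\cP_\eta\Psi$ a.e., where
\[
\|\Psi(\cdot,H)\|_{L^p(K/M)}\le C_\eta\prod_{\alpha\in\Sigma_\eta}(1+|\alpha(H)|).
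\]
Conversely, $\|\cP_\eta\Psi(\cdot\,a)\|_{L^p(K)}\le\phi_\eta(a)\sup_H\|\Psi(\cdot,H)\|_{L^p(K/M)}$.
\end{enumerate}
\end{theorem}

No differential equation is imposed on $f$. For $q=\infty$, the kernel $e_{\rho,k}$ is the Poisson kernel, and (i) is a Poisson formula for every bounded function with enough bounded derivatives. An eigenfunction of $\Delta$, with any complex eigenvalue, is therefore bounded if and only if it equals $\cP_\rho\Psi$ with $\Psi$ bounded. In (ii) the product is empty for regular $\eta$, and we get the same equivalence for Hardy-type norms. The case $\eta=0$ applies to the functions in Theorem \ref{RSthm}.

The Euclidean analogue is false. For $n\ge2$, the function $\cos x_1$ on $\R^n$ is not of the form $\int_{S^{n-1}}\Psi(\omega,x\cdot\omega)\,d\omega$ with $\Psi$ bounded. Indeed, the integral of such a function against $t^{-n}e^{-ix_1-|x/t|^2}$ tends to $0$ as $t\to\infty$.

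Our third result concerns the algebra $\mathbb D(X)$ of invariant differential operators. Define the polynomial $\widehat D$ by $De_{-\lambda,k}=\widehat D(\lambda)e_{-\lambda,k}$, and let $L$ be the Laplacian of $\fa$.

\begin{theorem}\label{C}
Let $1\le p<2$, $\gamma=2/p-1$, $1/p+1/q=1$ and $D_0,\dots,D_s\in\mathbb D(X)$. Put $D^\flat=\widehat D(\gamma\rho-\partial)$, a constant coefficient operator on $\fa$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $j$ and $C$, $\|D_0f\|_p\le C\sum_{i=1}^s\|(1-\Delta)^jD_if\|_p$ for all $f\in C_c^\infty(X)$.
\item[(b)] For some $j$ and $C$, $\|D_0^\flat g\|_p\le C\sum_{i=1}^s\|(1-L)^jD_i^\flat g\|_p$ for all $g\in C_c^\infty(\fa)$.
\end{enumerate}
When $D_0=1$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(c)] $\widehat D_1,\dots,\widehat D_s$ have no common zero on $\gamma\rho+i\fa^*$.
\item[(d)] For some $j$, the equation $\sum_{i=1}^sD_iu_i=f$ has a solution with all $u_i\in L^q(X)$ whenever $f,\Delta f,\dots,\Delta^jf\in L^q(X)$.
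\end{enumerate}
\end{theorem}

Ray and Sarkar traced the failure of Strichartz's theorem to the size of the $L^\infty$ spectrum. The function $\phi_\lambda$ is bounded whenever $\operatorname{Re}\lambda$ lies in the convex hull of $W\rho$. Theorem \ref{C} shows that only the parameters lying over the vertices obstruct solvability in $L^\infty$. Solvability without growth conditions is due to Helgason \cite{H2}; see \cite{GKW} for convolution operators. The set $\gamma\rho+i\fa^*$ is familiar from multiplier theorems such as \cite{Ion,MW}, which give upper bounds.

We now describe the method. The classical inversion formula cannot give Theorem \ref{A}, because the dual horocycle transform is unbounded on $L^p$ for $p<2$. The difficulty comes from horocycles through $x$ whose centres lie behind $x$, as seen from the origin. We construct an inversion formula which gives these horocycles almost no weight. On the hyperbolic plane, with $\rho=1/2$, its simplest instance is
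\[
\phi_\lambda=\Big(1-\frac1{2\lambda}\Big)P_\lambda\ell+\Big(1+\frac1{2\lambda}\Big)P_{-\lambda}\ell,
\qquad \ell(t)=\frac{1+\cos t}2 ,
\]
where $\ell$ vanishes at one point of the boundary circle. In general we need boundary functions which vanish to high order off the open Bruhat cell and have no poles for dominant $\operatorname{Re}\lambda$. Section 3 constructs them, first formally and then exactly. Sections 4 and 5 derive the three theorems.

The formal step adapts Harish-Chandra's recursion for $\phi_\lambda$ and uses an identity of Bernstein--Sato type. The exact step uses a Nakayama lemma in the spirit of Casselman's theorem that $\mathfrak nV\ne V$ for Harish-Chandra modules. Algebraic versions of that theorem were studied by Stafford and Wallach \cite{SW}. We understand that Gabber also found an algebraic proof, which we have not seen and with which our lemma may overlap. Our proof combines Gabber's involutivity theorem \cite{Gab} with the filtrations used for slopes of $\mathcal D$-modules \cite{Lau,KM} and a Gr\"obner argument as in \cite{ACG}. The local uniqueness theorem of van den Ban and Schlichtkrull \cite{BS} is a qualitative relative of the expansion.

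\section{Notation and Preliminaries}

General references are \cite{H1,H2}. Let $G=KAN$ be a connected noncompact semisimple Lie group with finite centre, and write $g\in\kappa(g)e^{H(g)}N$. Let $\Theta$ be the Cartan involution, $\overline N=\Theta N$, $M$ the centralizer of $A$ in $K$, and $W$ the Weyl group, with longest element $w_0$. The positive chambers are $\fa^+$ and $\fa_+^*$, and $\rho$ is the half sum of the positive roots with multiplicities. The Killing form gives the metric on $X$ and the complex bilinear form $\ip{\cdot}{\cdot}$ on $\fa^*_\C$. The origin of $X$ is $o$, and $\sigma(x)=d(x,o)$.

The group $S=\overline NA$, with Lie algebra $\fs=\fa\oplus\fn$, acts simply transitively on $X$. We normalize measures so that $dk$ has mass one, $dn=\Theta(d\bar n)$, and
\begin{equation}\label{KN}
\int_K\psi\,dk=\int_{\overline N}\psi(\kappa(\bar n))e^{-2\rho(H(\bar n))}d\bar n\qquad(\psi\in L^1(K/M)).
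\end{equation}
The measure on $X$ is $dH\,dn$ in the coordinates $e^Hn\cdot o$, and $e^{2\rho(H)}d\bar n\,dH$ in the coordinates $\bar ne^H\cdot o$. In polar coordinates it is $J(H)\,dk\,dH$, where $J(H)\le Ce^{2\rho(H)}$ on $\fa^+$. By \cite[Theorem 3.4]{NPP},
\begin{equation}\label{phi}
\phi_\eta(e^H)\le C_\eta e^{(\eta-\rho)(H)}\prod_{\alpha\in\Sigma_\eta}(1+\alpha(H))
\qquad(\eta\in\overline{\fa_+^*},\ H\in\overline{\fa^+}).
\end{equation}

For $\operatorname{Re}\lambda\in\fa_+^*$, the function $c(\lambda)=\int_{\overline N}e^{-(\lambda+\rho)(H(\bar n))}d\bar n$ is holomorphic and nonzero. By the Gindikin--Karpelevich formula it continues meromorphically. Moreover, $1/c$ is holomorphic and of polynomial growth when $\operatorname{Re}\lambda$ is bounded and sufficiently close to $\overline{\fa_+^*}$. On $i\fa^*$, the function $|c(\lambda)|^2=c(\lambda)c(-\lambda)$ is $W$-invariant.

The Helgason Fourier transform is
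\[
\widehat f(\lambda,k)=\int_Xf\,e_{\lambda,k}\,dx=\widetilde{\Ab f}(\lambda,k).
\]
We have $\widehat{Df}=\widehat D\,\widehat f$ and $\widehat\Delta(\lambda)=\ip\lambda\lambda-|\rho|^2$. The transpose of $D$ satisfies $\widehat{D^t}(\lambda)=\widehat D(-\lambda)$. For $f$ in all $L^2$ Sobolev spaces,
\begin{equation}\label{inv}
f(o)=C_X\int_{i\fa^*}\int_K\widehat f(\lambda,k)\,dk\,|c(\lambda)|^{-2}d\lambda .
\end{equation}
Up to a constant, $f\mapsto\widehat f$ is an isometry of $L^2(X)$ onto $L^2(i\fa_+^*\times K/M,|c|^{-2})$. On the whole of $i\fa^*$ the transform satisfies \eqref{sym}, because $\phi_{w\lambda}=\phi_\lambda$ and
\begin{equation}\label{prod}
\int_Ke_{-\lambda,k}(x)e_{\lambda,k}(y)\,dk=\phi_\lambda(x^{-1}y).
\end{equation}

Let $U$ be the complex enveloping algebra of $\fs$, viewed as the algebra of left-invariant differential operators on $S\cong X$. Then $U\cong U(\mathfrak g)/U(\mathfrak g)\mathfrak k$, and $Z=\mathbb D(X)$ is a commutative subalgebra of $U$. For orthonormal bases $H_j$ of $\fa$ and $Y_i\in\mathfrak g_{-\alpha_i}$ of $\fn$,
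\begin{equation}\label{lap}
\Delta=\sum_jH_j^2+2H_\rho+\sum_iY_i^2 .
\end{equation}
Let $\C[\lambda]$ be the ring of polynomials on $\fa_\C^*$. Define a homomorphism $\chi:U\to\C[\lambda]$ by $\chi(\fn)=0$ and $\chi(H)=-(\lambda+\rho)(H)$. Then $\chi(D)=\widehat D$ for $D\in Z$. This identifies $Z$ with $\C[\lambda]^W$, and the order of $D$ is the degree of $\widehat D$.

Let $I_\lambda$ be the space of smooth right $MN$-invariant functions $\psi$ on $G$ with $\psi(ge^H)=e^{(\lambda-\rho)(H)}\psi(g)$. The group $G$ acts by left translation, and restriction to $K$ identifies $I_\lambda$ with $C^\infty(K/M)$. The vector $1_\lambda(g)=e^{(\lambda-\rho)(H(g))}$ satisfies $(x\cdot1_\lambda)(k)=e_{-\lambda,k}(x)$. Hence $D\cdot1_\lambda=\widehat D(\lambda)1_\lambda$ for $D\in Z$.

\begin{theorem}[Kostant--Rallis \cite{KR}, Kostant \cite{Kos}]\label{kostant}
As a right $Z$-module, $U(\mathfrak g)/U(\mathfrak g)\mathfrak k=\mathcal H\otimes Z$, where $\mathcal H$ is a $K$-submodule with finite multiplicities. If $-\operatorname{Re}\lambda\in\overline{\fa_+^*}$, then $h\mapsto h\cdot1_\lambda$ is a bijection from $\mathcal H$ onto the $K$-finite vectors of $I_\lambda$.
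\end{theorem}

In particular, $P_\lambda$ is injective on $L^2(K/M)$ for $\lambda\in i\fa^*$. The next statement is Theorem II of \cite{Gab}, applied modulo $\hbar^2$.

\begin{theorem}[Gabber]\label{gabber}
Let $\mathcal R$ be an algebra over a field of characteristic zero. Let $\hbar$ be a central element, not a zero divisor, such that $\mathcal R/\hbar\mathcal R$ is commutative and finitely generated. Let $\mathcal M$ be a finitely generated $\mathcal R$-module on which $\hbar$ is injective. Then the radical of the annihilator of $\mathcal M/\hbar\mathcal M$ in $\mathcal R/\hbar\mathcal R$ is closed under the bracket induced by $\hbar^{-1}[\cdot,\cdot]$.
\end{theorem}

Finally, if a polynomial has no zero on a closed semialgebraic set, its reciprocal has polynomial growth there \cite[Appendix A.2]{Hor}.

\section{An expansion of the spherical function}

Give $\bigwedge^{\dim\mathfrak n}\mathfrak g$ the inner product induced by the Killing form and $\Theta$, and let $v$ be a unit vector in the line $\bigwedge^{\dim\mathfrak n}\mathfrak n$. Put
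\[
\beta(g)=(g\cdot v,v)^2,\qquad\mu=4\rho .
\]
The function $\beta$ is $K$-finite, left $\overline N$-invariant and right $MN$-invariant. It satisfies $\beta(e)=1$ and
\begin{equation}\label{beta}
\beta(e^Hge^{H'})=e^{\mu(H+H')}\beta(g),\qquad0\le\beta(g)\le e^{\mu(H(g))}.
\end{equation}
It vanishes exactly off the open Bruhat cell. For $r>0$ let $\Omega_r=\{\eta\in\overline{\fa_+^*}:|\eta|\le r\}$.

\begin{theorem}\label{key}
Let $r>0$ and let the integer $n$ be sufficiently large. There are $\varepsilon\in(0,1)$ and a finite sum $\theta(\lambda,k)=\sum_i\theta_i(\lambda)\psi_i(k)$, with $\psi_i\in C^\infty(K/M)$ and $\theta_i$ holomorphic and of polynomial growth on $\{\operatorname{dist}(\operatorname{Re}\lambda,\Omega_r)<2\varepsilon\}$, such that for almost every $\lambda\in i\fa^*$
\begin{equation}\label{exp}
\phi_\lambda=\sum_{w\in W}c(-w\lambda)\,P_{w\lambda}\big(\beta^n\,\theta(w\lambda,\cdot)\big).
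\end{equation}
\end{theorem}

\subsection{A Nakayama lemma}

Let $E\in\fa$ satisfy $\alpha(E)=1$ for every simple root $\alpha$. Give weight $0$ to $\fa$ and weight $\alpha(E)$ to $\mathfrak g_{-\alpha}$. This grades $U$, and $\operatorname{ad}E$ acts as minus the weight. Let $F^jU$ be the two-sided ideal spanned by the homogeneous elements of weight at least $j$. Thus $F^1U=\fn U=\ker\chi$.

\begin{lemma}\label{nak}
Let $\mathbb K\supset\C$ be a field and $\mathfrak I$ a left ideal of $U_{\mathbb K}=U\otimes\mathbb K$. Suppose that $\mathfrak I$ contains
\begin{enumerate}
\item[(i)] for some $n$, an element of order $n$ which is congruent modulo $F^1$ to a monic polynomial of degree $n$ in $E$;
\item[(ii)] an element congruent to $1$ modulo $F^1$.
\end{enumerate}
Then $\mathfrak I=U_{\mathbb K}$.
\end{lemma}

\begin{proof}
Fix a homogeneous basis $x_1,\dots,x_d$ of $\fs$, and let $x^a$, $a\in\N^d$, be the ordered monomials. For $s>0$ put
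\[
\deg_sx^a=|a|-s\wt(a).
\]
The difference $x^ax^b-x^{a+b}$ involves only monomials of the same weight and smaller order. So $\deg_s$ filters $U_{\mathbb K}$, and the graded algebra is the symmetric algebra $S(\fs_{\mathbb K})$. Let $\ini_s(u)$ be the part of $u$ of highest degree, and set
\[
\mathcal S=\{s>0:\ini_s(u)=1\text{ for some }u\in\mathfrak I\}.
\]
This set is open, is stable under increasing $s$, and is nonempty by (ii). Suppose that $\mathfrak I$ is proper. For small $s$ no monomial has negative degree, so $\mathcal S=(s_0,\infty)$ with $s_0>0$.

We first find $u\in\mathfrak I$ such that
\begin{equation}\label{slope}
\ini_{s_0}(u)=1+h,\qquad h\text{ a sum of monomials of positive weight}.
\end{equation}
Order $\N^d$ by comparing $(\deg_sx^a,-\wt(a),a)$ lexicographically. Let $\lm_s(u)$ be the largest exponent occurring in $u$. Then $\lm_s(x^bu)=b+\lm_s(u)$, so the set
\[
\mathcal E_s=\big\{(\lm_s(u),\,t-|\lm_s(u)|):t\in\N,\ 0\ne u\in\mathfrak I,\ \operatorname{ord}u\le t\big\}\subset\N^{d+1}
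\]
is stable under adding elements of $\N^{d+1}$. The number of its elements with coordinate sum $t$ is $\dim\{u\in\mathfrak I:\operatorname{ord}u\le t\}$, which is independent of $s$.

By Dickson's lemma, $\mathcal E_{s_0}$ has finitely many generators, coming from elements $u_i\in\mathfrak I$. For $s$ slightly larger than $s_0$ we have $\lm_s(u_i)=\lm_{s_0}(u_i)$ for all $i$. Hence $\mathcal E_{s_0}\subset\mathcal E_s$, and the two sets are equal by counting. Since $s\in\mathcal S$, some element of $\mathcal E_s$ has first component $0\in\N^d$. Therefore $\lm_{s_0}(u)=0$ for some $u\in\mathfrak I$, which gives \eqref{slope}.

Since $s_0\notin\mathcal S$, we have $h\ne0$. Its monomials satisfy $|a|=s_0\wt(a)$, so $bs_0\in\Z$ for some positive integer $b$. Put
\[
\mathcal R=\bigoplus_{t\in\Z}\{u:\deg_{s_0}u\le t/b\}\,y^t,\qquad
\hbar=y^b,\qquad
\mathcal M=\mathcal R/(\mathcal R\cap\mathfrak I[y,y^{-1}]).
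\]
The algebra $\mathcal R$ is generated by $y$ and the elements $x_iy^{b\deg_{s_0}x_i}$, which commute modulo $\hbar$. The module $\mathcal M$ has no $y$-torsion. So Theorem \ref{gabber} applies.

We have $\mathcal R/y\mathcal R=S(\fs_{\mathbb K})$ and $\mathcal M/y\mathcal M=S(\fs_{\mathbb K})/\ini_{s_0}(\mathfrak I)$. Thus the radical in Theorem \ref{gabber} is the inverse image of the radical $\mathfrak r$ of $\ini_{s_0}(\mathfrak I)$. The element in (i) has highest part $E^n$, so $E\in\mathfrak r$. The bracket with $Ey^b$ acts as minus the weight. Consequently $\mathfrak r$ contains the weight components of each of its elements, and \eqref{slope} gives $1\in\mathfrak r$. Then $1\in\ini_{s_0}(\mathfrak I)$, that is, $s_0\in\mathcal S$. This is a contradiction.
\end{proof}

\subsection{Formal version of the expansion}

Let $\F$ be the field of rational functions on $\fa_\C^*$, and put
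\[
\cV=U\otimes_Z\F,\qquad\xi_0=1\otimes1 .
\]
The Weyl group acts on the second factor, commutes with $U$, and fixes $\xi_0$. Write $\Tr\xi=\sum_ww\xi$. For generic $\lambda$ define
\[
\ev_\lambda(u\otimes f)=f(\lambda)\,u\cdot1_\lambda\in I_\lambda .
\]
On each isotypic component of $\mathcal H$, the map in Theorem \ref{kostant} is a square matrix of polynomials. Its determinant has no zero with $-\operatorname{Re}\lambda\in\overline{\fa_+^*}$. In particular, $\xi\in\cV$ is determined by the family $\ev_\lambda\xi$.

Differentiating \eqref{prod} in $x$ shows that $P_\lambda(u\cdot1_\lambda)$ is $W$-invariant in $\lambda$. Therefore
\begin{equation}\label{trace}
\sum_{w\in W}P_{w\lambda}(\ev_{w\lambda}\xi)=P_\lambda(\ev_\lambda\Tr\xi).
\end{equation}
We shall prove \eqref{exp} by solving $\Tr\xi=\xi_0$ with a suitable $\xi$. We first work in the quotients $\cV_j=\cV/F^j\cV$. Below, $\nu$ ranges over sums of positive roots, including $0$.

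\begin{lemma}\label{jac}
The right $Z$-module $U/F^jU$ is free. For $j\ge1$ there is a decomposition $\cV_j=\bigoplus_w\cV_j^w$ into $U$-submodules which $W$ permutes simply transitively. Each $\cV_j^w$ is free of rank one over $(U(\fn)/F^j)\otimes\F$, with a generator $\omega_w$ on which $\fa$ acts by $-w\lambda-\rho$.
\end{lemma}

\begin{proof}
Let $U(\fn)_i$ be the part of weight $i$. As a right $Z$-module, $F^iU/F^{i+1}U=U(\fn)_i\otimes\C[\lambda]$, and this is free by Chevalley's theorem. The map $p\otimes f\mapsto(p(w\lambda)f(\lambda))_w$ identifies $\C[\lambda]\otimes_Z\F$ with $\bigoplus_w\F$. So $\fa$ acts diagonally on $F^i\cV/F^{i+1}\cV$, with characters $-w\lambda-\rho-\nu$, where $\nu(E)=i$. Distinct pairs $(w,\nu)$ give distinct characters. Thus $\cV_j$ is the direct sum of its $\fa$-eigenspaces, and we let $\cV_j^w$ be the sum of those belonging to $w$. The remaining assertions can be read off from the graded pieces.
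\end{proof}

Write $\xi^w$ for the component in $\cV_j^w$ of the image of $\xi\in\cV$. Since $W$ fixes $\xi_0$,
\begin{equation}\label{tr1}
\Tr(\xi_0^1)=\xi_0\quad\text{in }\cV_j .
\end{equation}
Extend $\chi$ to $\cV$ by $\chi(u\otimes f)=\chi(u)f$, and normalize $\omega=\omega_1$ by $\chi(\omega)=1$. Define a formal series $g(\lambda)=\sum_\nu g_\nu(\lambda)$, with $g_\nu\in U(\fn)\otimes\F$ of $\fa$-weight $-\nu$, by
\begin{equation}\label{rec}
g_0=1,\qquad\ip{\nu}{\nu+2\lambda}\,g_\nu=-\sum_iY_i^2g_{\nu-2\alpha_i}.
\end{equation}
Each $g_\nu$ is a sum of terms whose denominators are products of factors $\ip{\nu'}{\nu'+2\lambda}$ with distinct $\nu'$ and $0<\nu'(E)\le\nu(E)$.

\begin{lemma}\label{xi}
For each $n\ge0$ there is $\xi_n\in\cV$ with $\ev_\lambda\xi_n=\beta^n$ on $K$. These elements have the following properties.
\begin{enumerate}
\item[(i)] There is a polynomial $b$, with no zero for $-\operatorname{Re}\lambda\in\overline{\fa_+^*}$, such that $b(\lambda-n\mu)\xi_{n+1}\in(U\otimes\C[\lambda])\xi_n$ for all $n$.
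\item[(ii)] The function $c_n(\lambda)=c(n\mu-\lambda)/c(-\lambda)$ is rational, and $\xi_n^1=c_n(\lambda)g(\lambda-n\mu)\omega$ in $\cV_j$.
\item[(iii)] If $n\ge j$ and $w\ne1$, then $\xi_n^w=0$ in $\cV_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota$ be the automorphism of $U$ which fixes $\fn$ and sends $H\in\fa$ to $H+\mu(H)$. By \eqref{beta}, multiplication by $\beta^n$ maps $I_{\lambda-n\mu}$ into $I_\lambda$, and
\begin{equation}\label{shift}
\iota^n(u)\cdot(\beta^n\psi)=\beta^n(u\cdot\psi)\qquad(u\in U).
\end{equation}
The element of $I_\lambda$ which equals $\beta^n$ on $K$ is $\beta^n1_{\lambda-n\mu}$. Theorem \ref{kostant} and Cramer's rule give $B\in U\otimes\C[\lambda]$ and $b$ as in (i), with
\[
B(\lambda)\cdot1_\lambda=b(\lambda)\,\beta\,1_{\lambda-\mu}.
\]
By \eqref{shift} we may take $\xi_{n+1}=b(\lambda-n\mu)^{-1}\iota^n(B(\lambda-n\mu))\xi_n$. This proves existence and (i).

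Taking $u=\Delta$ in \eqref{shift} gives $\iota^n(\Delta)\xi_n=\widehat\Delta(\lambda-n\mu)\xi_n$. Write $\xi_n^w=\sum_{\nu(E)<j}h_\nu\omega_w$, with $h_\nu\in U(\fn)\otimes\F$ of $\fa$-weight $-\nu$. By \eqref{lap},
\[
\big(\widehat\Delta(w\lambda+\nu-n\mu)-\widehat\Delta(\lambda-n\mu)\big)h_\nu=-\sum_iY_i^2h_{\nu-2\alpha_i}.
\]
The terms linear in $\lambda$ show that the coefficient on the left is a nonzero element of $\F$ unless $\nu=n(\mu-w\mu)$. For $w\ne1$ this would force $\nu(E)\ge n$, and (iii) follows by induction on $\nu(E)$. For $w=1$ the recursion is \eqref{rec} at $\lambda-n\mu$. Hence $\xi_n^1=\chi(\xi_n)g(\lambda-n\mu)\omega$.

It remains to compute $\chi(\xi_n)$. For $-\operatorname{Re}\lambda\in\fa_+^*$, integration over $\overline N$ is a continuous functional on $I_\lambda$. It is invariant under $\overline N$ and is multiplied by $e^{-(\lambda+\rho)(H)}$ under $e^H$. So $\int_{\overline N}u\cdot1_\lambda=\chi(u)c(-\lambda)$. On the other hand $\beta=1$ on $\overline N$, so $\int_{\overline N}\ev_\lambda\xi_n=c(n\mu-\lambda)$. Thus $\chi(\xi_n)=c_n$.
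\end{proof}

\subsection{Proof of Theorem \ref{key}}

Let $T=\{|\operatorname{Re}\lambda|\le r+1\}$, and let $\cO\subset\F$ be the ring of fractions whose denominators have no zero on $T$. Its elements have polynomial growth on $T$. The ring $\cO^W$ is a localization of $Z$, and so is Noetherian. Put
\[
Q(\lambda)=\prod_{0<|\nu|\le2r+2}\ip{\nu}{\nu+2\lambda}.
\]
The factors with $|\nu|>2r+2$ have no zero on $T$. Hence every $g_\nu$ has coefficients in $Q^{-1}\cO$. Also, $1/Q$ is bounded when $\operatorname{Re}\lambda$ is close to $\Omega_r$.

Let $n$ be so large that $n\mu-\operatorname{Re}\lambda\in\fa_+^*$ on $T$, and set
\[
\mathcal C=(U\otimes\cO)\,Q^{-1}c_n^{-1}\xi_n\subset\cV .
\]
It suffices to show that $\xi_0\in\Tr\mathcal C$. Indeed, by \eqref{shift} every $\xi\in\mathcal C$ satisfies $\ev_\lambda\xi=c(-\lambda)\beta^n\theta(\lambda,\cdot)$ on $K$, where
\[
\theta(\lambda,k)=\frac1{Q(\lambda)c(n\mu-\lambda)}\sum_if_i(\lambda)(u_i\cdot1_{\lambda-n\mu})(k),
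\qquad f_i\in\cO,\ u_i\in U .
\]
Such a $\theta$ has the required form. If $\Tr\xi=\xi_0$, then \eqref{trace} is \eqref{exp}.

\emph{Step 1: a solution modulo $F^j$.}
For $n'\ge n$, Lemma \ref{xi}(i) gives $\xi_{n'}\in(U\otimes\cO)\xi_n$. The rational function $c_n/c_{n'}=c(n\mu-\lambda)/c(n'\mu-\lambda)$ is holomorphic near $T$, so it belongs to $\cO$. Therefore $Q^{-1}c_{n'}^{-1}\xi_{n'}\in\mathcal C$.

Given $j$, choose $n'\ge\max(n,j)$ so large that $\ip{\nu}{\nu+2\lambda-2n'\mu}$ has no zero on $T$ when $0<\nu(E)<j$. Modulo $F^j$, the series $g(\lambda-n'\mu)$ and its inverse then have coefficients in $\cO$. Let $u$ be the part of weight less than $j$ in $g(\lambda)g(\lambda-n'\mu)^{-1}$. Its coefficients lie in $Q^{-1}\cO$, so $\zeta_j=u\,c_{n'}^{-1}\xi_{n'}$ lies in $\mathcal C$. By Lemma \ref{xi}, the image of $\zeta_j$ in $\cV_j$ is $g(\lambda)\omega=\xi_0^1$. By \eqref{tr1},
\begin{equation}\label{approx}
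\Tr\zeta_j-\xi_0\in F^j\cV .
\end{equation}

\emph{Step 2: a finitely generated module.}
Choose a nonzero $z\in Z$ which clears the denominators of $Q^{-1}c_n^{-1}\xi_n$. The module $\mathcal N=(U\otimes\cO^W)z^{-1}\xi_0$ contains $\xi_0$ and $\Tr\mathcal C$. Since $U/F^jU$ is free over $Z$, we have $\mathcal N\cap F^j\cV=F^j\mathcal N$. Let $\mathcal Q=\mathcal N/\Tr\mathcal C$, and let $\bar\xi$ be the image of $\xi_0$. By \eqref{approx}, $\bar\xi\in F^j\mathcal Q$ for every $j$.

Choose $p_i\in U(\fa)$ such that the $\chi(p_i)$ form a homogeneous basis of $\C[\lambda]$ over $Z$. Every element of $U(\fa)$ of order $t$ is congruent modulo $\fn U$ to a sum $\sum p_iz_i$, with $z_i\in Z$ and all terms of order at most $t$. The difference is a sum of products $Yu'$ with $Y\in\fn$ and $\operatorname{ord}u'<t$. By induction, $U=\sum_iU(\fn)p_iZ$. So $\mathcal Q$ is finitely generated over the Noetherian ring $\mathcal U=U(\fn)\otimes\cO^W$, which is graded by weight.

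Let $\mathcal Q'=(U\otimes\cO^W)\bar\xi$. We use the Artin--Rees argument. The ring $\bigoplus_{j\in\Z}(F^j\mathcal U)y^{-j}$ is isomorphic to $\mathcal U[y]$, so it is Noetherian. The module $\bigoplus_j(F^j\mathcal Q)y^{-j}$ is finitely generated over it. Hence so is the submodule $\bigoplus_j(\mathcal Q'\cap F^j\mathcal Q)y^{-j}$. For $j$ beyond the indices of its generators, $\mathcal Q'\cap F^j\mathcal Q\subset\fn\mathcal Q'$. Thus
\begin{equation}\label{AR}
\bar\xi\in\fn\mathcal Q' .
\end{equation}

\emph{Step 3: $\bar\xi=0$.}
Otherwise $\mathcal Q'$ has a simple quotient as a $U\otimes\cO^W$-module. By Schur's lemma, the action of $\cO^W$ on this quotient extends to a field $\mathbb K$. Let $\mathfrak I\subset U_{\mathbb K}$ be the annihilator of the image of $\bar\xi$. It is a proper left ideal, and it satisfies Lemma \ref{nak}(ii) by \eqref{AR}.

To verify condition (i), write
\[
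\prod_{w\in W}\big(y+(w\lambda+\rho)(E)\big)=\sum_{i=0}^{|W|}y^i\widehat D_i(\lambda),\qquad D_i\in Z .
\]
The element $u_0=\sum E^iD_i$ of $U$ has order at most $|W|$, and $\chi(u_0)=0$. So $u_0\in F^1U$. By the definition of $\cV$, the element $\sum_iE^i\otimes\widehat D_i-u_0\otimes1$ of $U\otimes_\C\cO^W$ annihilates $\xi_0$. Its image in $U_{\mathbb K}$ is as required in (i). Lemma \ref{nak} now gives $\mathfrak I=U_{\mathbb K}$, a contradiction. Hence $\xi_0\in\Tr\mathcal C$. \qed

\section{Plancherel theorem and Poisson formula}

\subsection{A left inverse of the horocycle transform}

For $H\in\overline{\fa^+}$ and $k\in K$, put $\delta=H-H(e^Hk)$. This vector lies in the cone spanned by the $H_\alpha$, $\alpha>0$ \cite[Ch.~IV, Lemma 6.5]{H1}. So $|\delta|\le C_0\mu(\delta)$ for a constant $C_0$. By \eqref{beta}, $e^{\mu(H)}\beta(k)\le e^{\mu(H(e^Hk))}$. Therefore
\begin{equation}\label{shadow}
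\beta(k)^{C_0}e^{|\delta|}\le1 .
\end{equation}

Fix $r\ge|\rho|$ and apply Theorem \ref{key} with $n\ge C_0(r+|\rho|+1)$. Put
\[
R=r+2|\rho|+3,\qquad\Lambda=R^2-|\rho|^2-\Delta,\qquad\widehat\Lambda(\lambda)=R^2-\ip\lambda\lambda .
\]
The operators $\Lambda^{-1}$, $\Lambda(1-\Delta)^{-1}$ and $(1-\Delta)\Lambda^{-1}$ are bounded on $L^p(X)$, uniformly for $1\le p\le\infty$. For a large integer $m$ define
\[
\tau(k,H)=C_X|W|\int_{i\fa^*}\frac{\theta(\lambda,k)}{c(\lambda)\widehat\Lambda(\lambda)^m}\,e^{\lambda(H)}d\lambda .
\]
Moving the contour to $\operatorname{Re}\lambda=\eta-\varepsilon H/|H|$ gives
\begin{equation}\label{tau}
|\tau(k,H)|\le Ce^{\eta(H)-\varepsilon|H|}\qquad(\eta\in\Omega_r).
\end{equation}
For a function $F$ on $K/M\times\fa$ and $g\in G$, set
\[
\cJ F(g)=\int_K\int_\fa\beta(k)^ne^{-\rho(H(gk))}\,\tau\big(k,H'-H(gk)\big)\,F\big(\kappa(gk),H'\big)\,dH'dk .
\]

\begin{proposition}\label{left}
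If $f\in L^2(X)$, $F\in L^2(K/M\times\fa)$ and $\widetilde F=\widehat f$ on $i\fa^*$, then $\Lambda^{-m}f=\cJ F$. Moreover, for $\eta\in\Omega_r$, $k_1\in K$ and $H\in\overline{\fa^+}$, the absolute value of the integrand defining $\cJ F(k_1e^H)$ is at most
\begin{equation}\label{bound}
Ce^{-(\eta+\rho)(H)}\,e^{-\varepsilon|H-H'|}\,e^{\eta(H')}\,\big|F\big(k_1\kappa(e^Hk),H'\big)\big| .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $f\in C_c^\infty(X)$. Integrating \eqref{exp} against $f$ gives
\[
\int_K\widehat f(\lambda,k)\,dk=\sum_wc(-w\lambda)\int_K\widehat f(w\lambda,k)\beta(k)^n\theta(w\lambda,k)\,dk .
\]
Insert this in \eqref{inv} for $\Lambda^{-m}f$, and use $c(-w\lambda)|c(\lambda)|^{-2}=c(w\lambda)^{-1}$. Apply the result to $x\mapsto f(gx)$, whose transform is $e^{-(\lambda+\rho)(H(gk))}\widehat f(\lambda,\kappa(gk))$. We obtain
\[
\Lambda^{-m}f(g)=C_X|W|\int_{i\fa^*}\int_Ke^{-(\lambda+\rho)(H(gk))}\widehat f(\lambda,\kappa(gk))
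\frac{\beta(k)^n\theta(\lambda,k)}{c(\lambda)\widehat\Lambda(\lambda)^m}\,dk\,d\lambda .
\]
For fixed $g$, both sides are continuous in $f\in L^2(X)$ by the Plancherel theorem, since $m$ is large. So the formula holds on $L^2(X)$. The Euclidean Parseval formula turns its right side into $\cJ F(g)$.

For $g=k_1e^H$ we have $H(gk)=H-\delta$. By \eqref{tau}, the integrand is at most \eqref{bound} multiplied by $\beta(k)^ne^{(r+|\rho|+1)|\delta|}$. This factor is at most $1$ by \eqref{shadow}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Take $r=|\rho|$ and $\eta=\gamma\rho$, so that $\eta+\rho=2\rho/p$.

We begin with the upper bound in (i). By \eqref{KN}, $\|e^{\gamma\rho}\Ab f\|_p$ is the norm in $L^p(S)=L^p(X)$ of the function $s\mapsto\int_Nf(sn)\,dn$. Every $n\in N$ lies in $\overline Ne^{H(\Theta n^{-1})}K$. Right translation by $\bar ne^H$ has norm $e^{-2\rho(H)/p}$ on $L^p(S)$. Minkowski's inequality therefore gives
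\[
\|e^{\gamma\rho}\Ab f\|_p\le\|f\|_p\int_{\overline N}e^{-2\rho(H(\bar n))/p}d\bar n=c(\gamma\rho)\|f\|_p .
\]

For the lower bound, let $f\in C_c^\infty(X)$. Proposition \ref{left} and Minkowski's inequality give, for $H\in\fa^+$,
\[
J(H)^{1/p}\|\Lambda^{-m}f(\cdot\,e^H)\|_{L^p(K)}
\le C\int_\fa e^{-\varepsilon|H-H'|}e^{\gamma\rho(H')}\|\Ab f(\cdot,H')\|_{L^p(K)}dH' .
\]
Young's inequality on $\fa$ yields $\|\Lambda^{-m}f\|_p\le C\|e^{\gamma\rho}\Ab f\|_p$. By density this holds for all $f\in L^p(X)$. This proves (i), and shows that $\Ab$ is injective.

For (ii), suppose that $\Delta^jf\in L^p(X)$ for all $j$. Since $\phi_0\in L^{p'}(X)$, the function $\Ab f$ is integrable and $\widetilde{\Ab f}=\widehat f$ on $i\fa^*$. Equation \eqref{prod} gives \eqref{sym}. For smooth $\psi$ and $\lambda\in i\fa^*$, both $P_\lambda\psi$ and its gradient are $O(\phi_0)$. So integration by parts is legitimate, and
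\[
\Ab\Lambda^jf=(R^2-L)^j\Ab f .
\]
The Kunze--Stein theorem \cite{Cow} gives $\|\widehat h(\lambda,\cdot)\|_{L^2(K)}\le C_p\|h\|_p$ for $\lambda\in i\fa^*$. Applying it to $h=\Lambda^jf$ shows that $\partial\Ab f\in L^2$. For large $j$, the kernel of $\partial(R^2-L)^{-j}$ is integrable against $e^{|\rho||H|}$. Hence (i), applied to $\Lambda^jf$, gives $e^{\gamma\rho}\partial\Ab f\in L^p$.

Conversely, let $F$ satisfy the conditions in (ii). By the Plancherel theorem there is an $f$, lying in all $L^2$ Sobolev spaces, with $\widehat f=\widetilde F$ on $i\fa_+^*$. By \eqref{sym} and the injectivity of the Poisson transforms, this equality holds a.e.\ on $i\fa^*$. Proposition \ref{left} gives
\[
\Lambda^jf=\cJ(R^2-L)^{m+j}F\qquad(j\ge0).
\]
The right side is in $L^p(X)$, by the estimate used for the lower bound. Finally, $\Ab f$ and $F$ have the same Fourier transform, so they are equal. \qed

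\subsection{Proof of Theorem \ref{B}}

Writing $x=ke^Hn\cdot o$, we find
\begin{equation}\label{dual}
\int_Xh\,\cP_\eta\Psi\,dx=\int_K\int_\fa e^{\eta(H)}\Ab h(k,H)\Psi(k,H)\,dH\,dk .
\end{equation}
So the converse statement in (i) is dual to the upper bound in Theorem \ref{A}. The converse statement in (ii) follows from Minkowski's inequality and the identity
\[
\cP_\eta\Psi(k_1a)=\int_K\Psi\big(k_1k,-H(a^{-1}k)\big)e_{\eta,k}(a)\,dk .
\]

Now take $r=\max(|\rho|,|\eta|)$, let $m_\eta$ be the corresponding $m$, and let $f$ satisfy either hypothesis. Each $\Lambda^jf$, $j\le m$, is integrable against $e^{-(R-1)\sigma}$. For $h\in C_c^\infty(X)$, the functions $\Lambda^{-j}h$ and their gradients are $O(e^{-(R-1)\sigma})$. This follows from finite propagation speed and the Sobolev embedding, since
\[
\Lambda^{-j}=\int_0^\infty p_j(t)e^{-Rt}\cos\big(t\sqrt{-\Delta-|\rho|^2}\big)dt
\]
for a polynomial $p_j$. We may therefore integrate by parts, and Proposition \ref{left} gives
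\[
\int_Xfh\,dx=\int_{\fa^+}\int_K\Lambda^mf(k_1e^H)\,\cJ\Ab h(k_1e^H)\,J(H)\,dk_1dH .
\]
Insert the definition of $\cJ$, substitute $k_2=k_1\kappa(e^Hk)$, and integrate first in $k$ and $H$. The result has the form of the right side of \eqref{dual}, with a function $\Psi(k_2,H')$ which does not depend on $h$. By \eqref{bound}, for every $1\le p\le\infty$,
\begin{equation}\label{Psi}
\|\Psi(\cdot,H')\|_{L^p(K)}\le C\int_{\fa^+}e^{-\varepsilon|H-H'|}\|\Lambda^mf(\cdot\,e^H)\|_{L^p(K)}\,e^{-(\eta+\rho)(H)}J(H)\,dH .
\end{equation}
In case (i), $e^{-(\eta+\rho)}J\le CJ^{1/q}$, and Young's inequality gives the stated bound. In case (ii), the stated bound follows from \eqref{phi} and $J\le Ce^{2\rho}$. These estimates also justify the use of Fubini's theorem. Averaging $\Psi$ over $M$ preserves them and does not change \eqref{dual}. Since $h$ is arbitrary, $f=\cP_\eta\Psi$ a.e. \qed

\section{Invariant differential equations}

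\begin{proof}[Proof of Theorem \ref{C}]
Write $G_f=e^{\gamma\rho}\Ab f$, so that $G_{Df}=D^\flat G_f$. After changing $j$, we may replace $1-\Delta$ by $\Lambda$ in (a), and $1-L$ by $\Lambda^\flat$ in (b).

Assume (b), and let $f\in C_c^\infty(X)$. Apply (b) to $(\Lambda^\flat)^mG_f(k,\cdot)$ for each $k$. Both inequalities of Theorem \ref{A} then give (a):
\[
\|D_0f\|_p\le C\|D_0^\flat(\Lambda^\flat)^mG_f\|_p
\le C\sum_{i=1}^s\|G_{\Lambda^{m+j}D_if}\|_p\le C\sum_{i=1}^s\|\Lambda^{m+j}D_if\|_p .
\]

For the converse, fix $\psi\in C_c^\infty(\overline N)$ with $\|\psi\|_p=1$. For $g\in C_c^\infty(\fa)$ put
\[
f_t(\bar ne^H)=\psi(e^{tE}\bar ne^{-tE})\,g(H)\,e^{-2\rho(H+tE)/p}.
\]
Each left-invariant derivative along $\mathfrak g_{-\alpha}$ produces a factor $e^{-\alpha(H+tE)}$. Hence only the part of $D\in Z$ in $U(\fa)$ survives as $t\to\infty$, and it acts on $g$ as $D^\flat$. Thus
\begin{equation}\label{lim}
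\lim_{t\to\infty}\|Df_t\|_{L^p(X)}=\|D^\flat g\|_{L^p(\fa)}\qquad(D\in\mathbb D(X)).
\end{equation}
So (a) implies (b).

Now let $D_0=1$. The map $\lambda\mapsto-w_0\lambda$ preserves $\gamma\rho+i\fa^*$. Hence (c) holds for the $D_i$ if and only if it holds for the $D_i^t$.

Assume (c). On $\gamma\rho+i\fa^*$ the polynomial $P=\sum_{i\ge1}|\widehat D_i|^2$ is positive, so $1/P$ and its derivatives have polynomial growth. For large $j$, the functions $\widehat\Lambda^{-j}\overline{\widehat D_i}/P$ are therefore Fourier transforms of integrable functions. It follows that
\[
\|(\Lambda^\flat)^{-j}g\|_p\le C\sum_{i=1}^s\|D_i^\flat g\|_p ,
\]
which implies (b). The same inequality for the transposes, combined with Theorem \ref{A}, gives $\|\Lambda^{-m-j}h\|_p\le C\sum\|D_i^th\|_p$ for $h\in C_c^\infty(X)$. If $f,\dots,\Delta^{m+j}f\in L^q(X)$, then
\[
\Big|\int_Xfh\,dx\Big|\le C\|\Lambda^{m+j}f\|_q\sum_{i=1}^s\|D_i^th\|_p .
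\]
The Hahn--Banach theorem now gives (d).

Finally, suppose that (c) fails, with common zero $\gamma\rho+i\xi$. Testing on $e^{-i\xi(H)}g(H/t)$ as $t\to\infty$ shows that (b) fails. Apply the same test to the transposes and use \eqref{lim}. For any $j$, this gives $h_\nu\in C_c^\infty(X)$ and positive numbers $\varepsilon_\nu\to0$ with
\[
\|h_\nu\|_p=1,\qquad\sum_{i=1}^s\|D_i^t\Lambda^jh_\nu\|_p\le\varepsilon_\nu .
\]
If (d) held with this $j$, then every $f\in L^q(X)$ would satisfy $\Lambda^{-j}f=\sum D_iu_i$ with $u_i\in L^q(X)$. Hence $\int fh_\nu=O(\varepsilon_\nu)$ for every such $f$. This contradicts the uniform boundedness principle, so (d) fails.
\end{proof}

\section{Concluding Remarks}

{\bf 1.} Let $D_1,\dots,D_s$ generate $\mathbb D(X)$, and apply Theorem \ref{C} to the operators $D_i-\widehat D_i(\lambda)$. The lower bound (a), with $D_0=1$, fails exactly when $\operatorname{Re}\lambda\in W\gamma\rho$. In particular it holds at every point of the joint $L^2$ spectrum. For the single operator $\Delta-z$, it fails exactly when $z\in\widehat\Delta(\gamma\rho+i\fa^*)$. This set is a parabola in rank one, and the whole region enclosed by that parabola in higher rank.

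{\bf 2.} Some loss of derivatives in Theorem \ref{A}(i) is to be expected, since integration over horocycles is smoothing. Our proof of Theorem \ref{key} gives no explicit value of $m$, and we have not determined the smallest possible loss.

\end{document}
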